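\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[paper=a4paper,left=20mm,right=20mm,top=25mm,bottom=25mm]{geometry}
\usepackage{hyperref}

\setlist[enumerate]{topsep=0em,itemsep=0em,parsep=0em,label=$(\alph*)$}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\EIP}{EIP}
\DeclareMathOperator{\EKP}{EKP}
\DeclareMathOperator{\dimu}{\underline{dim}}

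\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{Theorem}[proposition]{Theorem}
\newtheorem{Lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{TheoremS}{Theorem}[section]
\newtheorem*{TheoremN}{Theorem}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[Width and quasi-rank of AR-components]{Chains of bricks and AR-components of prescribed width and quasi-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G60, 16G70}

\begin{abstract}
Let $\cK_r$ be the Kronecker algebra with $r\geq 3$ arrows over an algebraically closed field $k$. We prove that $\cK_r$ has a regular Auslander-Reiten component of width $w\geq 0$ and quasi-rank $\rho$ if and only if
\[ -w\leq \rho\leq \min\{1,3-w\}, \]
and that each such pair is attained by exactly $|k|$ components. For $\rho\leq 0$ these components form a wild family. For each pair we also determine, up to finitely many Coxeter orbits, the dimension vectors of the quasi-simple modules that realize it. The same construction shows that every connected wild hereditary algebra has exactly $|k|$ regular components of quasi-rank $\rho$ for every integer $\rho\leq 1$.
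\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field and $A$ a connected wild hereditary $k$-algebra. By a theorem of Ringel \cite{Ri2}, all regular components of the Auslander-Reiten quiver of $A$ have the shape $\ZZ A_\infty$, so finer invariants are needed to tell them apart. Kerner \cite{Ke1} attached to a regular component $\cC$ with a quasi-simple module $X$ its \emph{quasi-rank}
\[ \rk(\cC):=\min\{l\in\ZZ\mid \rad(X,\tau^mX)\neq 0\text{ for all }m\geq l\}. \]
Here $\rad$ denotes the space of non-isomorphisms. For the Kronecker algebra $\cK_r$ with $r\geq 3$ arrows, Worch \cite{Wo} introduced the \emph{width} $\cW(\cC)$. It counts the quasi-simple modules in $\cC$ that have neither the equal kernels nor the equal images property. We call $(\cW(\cC),\rk(\cC))$ the \emph{type} of $\cC$.

Kerner and Lukas \cite{KL} showed that the quasi-ranks of $A$ are not bounded below. For uncountable $k$ they found uncountably many components of quasi-rank $-1$ if $A$ has at least three simple modules, and of quasi-rank $\leq -1$ if $A=\cK_r$ (see also \cite[6.2]{Bi2}). Bissinger \cite{Bi2} proved that
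\[ -\cW(\cC)\leq\rk(\cC)\leq 3-\cW(\cC), \]
and his main theorem says that each width is attained by $|k|$ components. This locates the quasi-rank of these components in an interval of four integers. The types $(0,0)$, $(0,1)$, $(1,1)$ and $(2,1)$ occur by \cite{Wo} and \cite{Bi1}. Later, bounds for both invariants in terms of dimension vectors were given in \cite{Bi3}, and Liu \cite{Li} showed that width $0$ does not occur in the universal covering.

We determine all types and count the components of each type. Let $\Lambda:=k\langle x,y\rangle$ be the free algebra. We call a set $\cS$ of regular components of $A$ \emph{wild} if there is an exact $k$-linear functor $F\colon\modd\Lambda\to\modd A$ that sends each indecomposable module to a quasi-simple module in a component from $\cS$, and non-isomorphic indecomposable modules into different components. We call $\cS$ \emph{brick-wild} if there is a fully faithful exact $k$-linear functor with these properties for bricks in place of indecomposable modules. Our main theorem is the following.

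\begin{TheoremN}
Let $r\geq 3$, $w\in\NN_0$ and $\rho\in\ZZ$. The algebra $\cK_r$ has a regular component of type $(w,\rho)$ if and only if $-w\leq\rho\leq\min\{1,3-w\}$. In this case the set of components of type $(w,\rho)$ has cardinality $|k|$. It is wild if $\rho\leq 0$ and brick-wild if $\rho=1$.
\end{TheoremN}

The restriction to bricks for $\rho=1$ is forced, because the quasi-simple modules in a component of quasi-rank $1$ are bricks. Forgetting $\rho$ gives back the main theorem of \cite{Bi2}. The statement about the quasi-rank is not special to $\cK_r$.

\begin{TheoremN}
Let $A$ be a connected wild hereditary algebra and $\rho\leq 1$. The set of regular components of $A$ of quasi-rank $\rho$ has cardinality $|k|$. It is wild if $\rho\leq 0$ and brick-wild if $\rho=1$.
\end{TheoremN}

In \cite[6.1.3]{Bi2}, each positive width is realized by quasi-simple modules of dimension vector $(m+1,m)$ for all large $m$. We treat all types and almost all dimension vectors. Up to $\tau$ and duality, which preserve the type, every quasi-simple $\cK_r$-module has a dimension vector $d$ that is \emph{reduced}, meaning that $0<d_1\leq d_2\leq (r-1)d_1$. Put
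\[ \delta(0,0):=2r-2,\qquad \delta(0,1):=\delta(2,1):=r-1,\qquad \delta(w,\rho):=0\ \text{ otherwise}. \]

\begin{TheoremN}
Let $(w,\rho)$ be a type that occurs for $\cK_r$. For all but finitely many reduced $d$, the number of components of type $(w,\rho)$ containing a quasi-simple module of dimension vector $d$ is $|k|$ if $d_2-d_1\geq\delta(w,\rho)$, and $0$ otherwise.
\end{TheoremN}

The proofs do not use covering theory. We start from orthogonal bricks $B_0,\ldots,B_s$ and form iterated extensions of
\[ \tau^nB_0,\ \ldots,\ \tau^nB_p,\ \tau^{n-1}B_p,\ \ldots,\ \tau B_p,\ B_p,\ \ldots,\ B_s. \]
The resulting modules are quasi-simple, and both invariants can be read off from $n$, $B_0$ and $B_s$. Filtrations by orthogonal bricks go back to Ringel's simplification \cite{Ri1}, which was applied to $\cK_r$ in \cite{Bi1}. The idea of controlling the width of an iterated extension by its two end terms is taken from \cite{Bi2}. To find suitable bricks we use a dimension count of Schofield \cite{Sc}.

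\section{Preliminaries and Motivation}

\subsection{Notation and standard facts}

Throughout, $A=kQ$ is the path algebra of a finite connected acyclic quiver that is neither Dynkin nor Euclidean. Modules are finite-dimensional and are identified with representations of $Q$. We write $\NN=\{1,2,\ldots\}$, $\Ext=\Ext^1$ and $\otimes=\otimes_k$. A \emph{brick} is a module with endomorphism ring $k$. Modules $X,Y$ are \emph{orthogonal} if $\Hom(X,Y)=0=\Hom(Y,X)$. We use the following facts, for which \cite{ASS}, \cite{Ke2} and \cite[Chapter XVIII]{SS} are general references.

\begin{enumerate}[label=(F\arabic*)]
\item The category of regular modules is closed under extensions, and $\tau$ is an auto-equivalence of it such that $\tau^{\pm1}$ preserve short exact sequences. For regular $X,Y$ we have $\Ext(X,Y)\cong\Hom(Y,\tau X)^\ast$. A regular module has no non-zero morphism to a projective module. An indecomposable module $X$ with $\Ext(X,X)\neq 0$ is regular.
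\item Regular components are of the form $\ZZ A_\infty$ \cite{Ri2}. Each indecomposable regular module is a member $X[l]$ of a sequence of irreducible inclusions $X=X[1]\subset X[2]\subset\cdots$ with $X$ quasi-simple. We have $\tau(X[l])\cong(\tau X)[l]$ and $X[l]/X\cong\tau^{-1}X[l-1]$ for $l\geq2$. The sequence $0\to X\to X[2]\to\tau^{-1}X\to0$ is almost split.
\item If $X,Y$ are indecomposable and $\Ext(Y,X)=0$, then each non-zero morphism $X\to Y$ is injective or surjective \cite[4.1]{HR}.
\item A module without self-extensions is determined up to isomorphism by its dimension vector.
\item For each finite-dimensional algebra $A'$ there is a fully faithful exact $k$-linear functor $\modd A'\to\modd A$.
\end{enumerate}

Since $k$ is infinite, $A$ has at most $|k|$ isomorphism classes of modules. On the other hand, $\Lambda$ has $|k|$ non-isomorphic one-dimensional modules. Hence every wild or brick-wild set of components has cardinality $|k|$.

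\subsection{Morphisms along $\tau$-orbits}

The next two lemmas are essentially due to Kerner (compare \cite[Section 1]{Ke1}) and rest on the method of \cite[4.1]{HR}. We prove the versions that we need.

\begin{Lemma}\label{Monotone}
Let $X,Y$ be indecomposable modules with self-extensions. If $\Hom(X,Y)\neq0$, then $\Hom(X,\tau^mY)\neq0$ for all $m\geq0$.
\end{Lemma}
\begin{proof}
By induction it suffices to treat $m=1$. Let $0\neq f\colon X\to Y$. By (F1) there are non-zero morphisms $g\colon X\to\tau X$ and $h\colon Y\to\tau Y$. Suppose that $\Hom(X,\tau Y)=0$. Then $\Ext(Y,X)=0$, so $f$ is injective or surjective by (F3). In the first case $\tau f\circ g\neq0$, and in the second $h\circ f\neq0$. Both contradict the assumption.
\end{proof}

\begin{Lemma}\label{Bricks}
Let $X$ be quasi-simple.
\begin{enumerate}
\item If $X$ is a brick with self-extensions, then $\Hom(\tau X,X)=0$.
\item If $l\geq2$ and $X[l]$ is a brick, then $X[l-1]$ has no self-extensions.
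\item In each dimension, only finitely many regular bricks are not quasi-simple.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(a)$ Suppose that $0\neq f\colon\tau X\to X$, and choose $0\neq g\colon X\to\tau X$. If $f$ is injective or surjective, then $f\circ g$ or $g\circ f$, respectively, is a non-zero endomorphism of a brick. Then $f$ is an isomorphism, contrary to (F2). Thus $I:=\im f$ has smaller dimension than both $X$ and $\tau X$.

As $A$ is hereditary, $\Ext(X/I,\tau X)\to\Ext(X/I,I)$ is surjective. So $0\to I\to X\to X/I\to0$ is the push-out of a sequence $0\to\tau X\to Y\to X/I\to0$. The push-out square gives an exact sequence
\[ 0\to\tau X\to I\oplus Y\to X\to0, \]
which does not split by the Krull-Schmidt theorem. Since $\Ext(X,\tau X)\cong\End(\tau X)^\ast$ is one-dimensional, the sequence is almost split. Its middle term is decomposable, so $X$ is not quasi-simple, a contradiction.

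$(b)$ Put $Y:=X[l-1]$. If $\Ext(Y,Y)\neq0$, there is a non-zero morphism $\tau^{-1}Y\to Y$. The composite $X[l]\twoheadrightarrow\tau^{-1}Y\to Y\hookrightarrow X[l]$ is then neither zero nor invertible.

$(c)$ This follows from $(b)$ and (F4), because $X[l-1]$ determines $X[l]$.
\end{proof}

\subsection{The Kronecker algebra and admissible pairs}\label{Kronecker}

Let $r\geq3$ and let $\cK_r$ be the path algebra of the quiver with arrows $\gamma_1,\ldots,\gamma_r\colon1\to2$. Its Euler form is
\[ \langle d,e\rangle=d_1e_1+d_2e_2-rd_1e_2, \]
so that $\langle\dimu M,\dimu N\rangle=\dim_k\Hom(M,N)-\dim_k\Ext(M,N)$. For $0\neq d\in\NN_0^2$ we put
\[ q(d):=\langle d,d\rangle,\qquad \Delta(d):=d_2-d_1,\qquad \mu(d):=d_1/d_2\in[0,\infty], \]
and we apply these functions to modules via $\dimu$. We call $\mu$ the \emph{slope}. An indecomposable module $M$ is regular if and only if $q(M)<0$ (see \cite[Section 1]{Bi1}). Thus all indecomposable regular $\cK_r$-modules have self-extensions. By \ref{Bricks}$(b)$ and \ref{Monotone}, every regular brick is quasi-simple and lies in a component of quasi-rank $1$.

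For regular $M$ we have $\dimu\tau M=\Phi(\dimu M)$, where $\Phi=\sigma^2$ and $\sigma(d)=(rd_1-d_2,d_1)$. The condition $q(d)<0$ means that $\mu(d)$ lies in the open interval $J:=\{\lambda>0\mid\lambda+\lambda^{-1}<r\}$. On slopes, $\sigma$ acts by $\lambda\mapsto r-\lambda^{-1}$. This is an increasing homeomorphism of $J$ that moves each point to the right, and it maps $\frac1{r-1}\mapsto1\mapsto r-1$. Hence, for $M$ indecomposable and regular, $\mu(\tau^jM)$ increases strictly with $j$ and lies in $[\frac1{r-1},r-1]$ for some $j$. In particular, non-isomorphic quasi-simple modules with the same dimension vector lie in different components.

For $0\neq\alpha\in k^r$ put $M^\alpha:=\sum_i\alpha_iM(\gamma_i)\colon M_1\to M_2$. The class $\EKP$ (equal kernels property) consists of the modules for which all $M^\alpha$ are injective. The class $\EIP$ (equal images property) consists of those for which all $M^\alpha$ are surjective. Let $X_\alpha$ be the cokernel of the morphism given by $\sum_i\alpha_i\gamma_i$ between the two indecomposable projective modules. The set $\cX:=\{X_\alpha\mid[\alpha]\in\PP^{r-1}\}$ consists of pairwise non-isomorphic indecomposable regular modules of dimension vector
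\[ v:=(1,r-1). \]
Their proper submodules are concentrated in the vertex $2$ and therefore projective. The projective resolution of $X_\alpha$ yields (see \cite{Wo})
\begin{equation}\label{Test}
\ker M^\alpha\cong\Hom(X_\alpha,M),\qquad \coker M^\alpha\cong\Ext(X_\alpha,M)\cong\Hom(M,\tau X_\alpha)^\ast.
\end{equation}

Let $X$ be quasi-simple in the component $\cC$. By \cite[3.3]{Wo} there are integers $a<b$ such that $\tau^jX\in\EKP$ exactly for $j\leq a$, and $\tau^jX\in\EIP$ exactly for $j\geq b$. The width of $\cC$ is $\cW(\cC):=b-a-1$. Transposing all linear maps and exchanging the vertices defines a duality $D$ of $\modd\cK_r$. It exchanges $\EKP$ with $\EIP$ and $\tau$ with $\tau^{-1}$, so it preserves types. It also inverts slopes. Hence some $\tau^jX$ or $D\tau^jX$ has a reduced dimension vector.

\begin{Definition}
A pair $(w,\rho)\in\NN_0\times\ZZ$ is \emph{admissible} if $-w\leq\rho\leq\min\{1,3-w\}$.
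\end{Definition}

\begin{proposition}[Kerner, Worch, Bissinger]\label{Necessary}
The type of every regular component of $\cK_r$ is admissible.
\end{proposition}
\begin{proof}
The bound $\rk(\cC)\leq1$ follows from \ref{Monotone}. The inequalities $-\cW(\cC)\leq\rk(\cC)\leq3-\cW(\cC)$ are \cite[1.3.1]{Bi2}.
\end{proof}

We also need the following well-known estimate (compare \cite{We}).

\begin{Lemma}\label{Westwick}
If $M\in\EKP$ and $M_1\neq0$, then $\Delta(M)\geq r-1$. If $M\in\EIP$ and $M_2\neq0$, then $\Delta(M)\leq1-r$.
\end{Lemma}
\begin{proof}
Let $M\in\EKP$ and $d=\dimu M$. The equation $M^\alpha z=0$ defines $d_2$ hyperplane sections of the Segre variety $\PP^{r-1}\times\PP(M_1)$ with empty intersection. Hence $d_2>r+d_1-2$. The second statement is dual.
\end{proof}

\section{Chains of bricks}

In this section $A$ is an arbitrary connected wild path algebra.

\subsection{Linked families}

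\begin{Definition}
A set $\cB$ of pairwise orthogonal quasi-simple bricks is a \emph{linked family} if $\Ext(B,B')\neq0$ for all $B,B'\in\cB$, including $B=B'$.
\end{Definition}

\begin{Lemma}\label{Order}
Let $\cB$ be a linked family, $B,B'\in\cB$ and $i,j\in\ZZ$. Then $\Hom(\tau^iB,\tau^jB')\neq0$ if and only if $i<j$ or $(i,B)=(j,B')$. In particular, the modules $\tau^iB$ are pairwise non-isomorphic.
\end{Lemma}
\begin{proof}
By \ref{Monotone}, the set $\{m\in\ZZ\mid\Hom(B,\tau^mB')\neq0\}$ is closed under $m\mapsto m+1$. It contains $1$, since $\Ext(B',B)\neq0$. If $B\neq B'$, it does not contain $0$. If $B=B'$, it contains $0$, and by \ref{Bricks}$(a)$ it does not contain $-1$.
\end{proof}

\begin{Definition}
Let $\cB$ be a linked family and $n\in\NN_0$. A \emph{chain of height $n$} in $\cB$ consists of modules $B_0,\ldots,B_s\in\cB$, $s\geq1$, and an index $p$ such that
\begin{enumerate}
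\item the $B_i$ are pairwise distinct, except that $B_s=B_0$ is allowed if $s\geq2$,
\item $\dim_k\Ext(B_1,B_0)\geq3$,
\item $p=s$ if $n=0$, and $0<p<s$ if $n\geq1$.
\end{enumerate}
The chain is \emph{closed} if $B_s=B_0$, and \emph{open} otherwise. With $t:=s+n$, its \emph{factors} are
\[ (Z_0,\ldots,Z_t):=(\tau^nB_0,\ldots,\tau^nB_p,\ \tau^{n-1}B_p,\ldots,\tau^0B_p,\ B_{p+1},\ldots,B_s). \]
For $n=0$ this means $(B_0,\ldots,B_s)$.
\end{Definition}

We fix a chain for the rest of the section and let $h_i$ be the exponent of $\tau$ in $Z_i$. Thus $n=h_0\geq h_1\geq\cdots\geq h_t=0$. Consecutive factors are not isomorphic. Each $\Ext(Z_i,Z_{i-1})$ is non-zero, being isomorphic to some $\Ext(B_j,B_{j-1})$ or to $\Ext(B_p,\tau B_p)$.

\subsection{Indecomposable modules arising from chains}\label{Construction}

For modules $X,Y$ put
\[ C(X,Y):=\bigoplus_{(\gamma\colon a\to b)\in Q_1}\Hom_k(X_a,Y_b). \]
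An element $\xi\in C(X,Y)$ defines an exact sequence $0\to Y\to E\to X\to0$ with $E(\gamma)=\left(\begin{smallmatrix}Y(\gamma)&\xi_\gamma\\0&X(\gamma)\end{smallmatrix}\right)$. The resulting linear map $C(X,Y)\to\Ext(X,Y)$, $\xi\mapsto[\xi]$, is surjective.

Choose $\xi_i\in C(Z_i,Z_{i-1})$ with $[\xi_i]\neq0$ for $1\leq i\leq t$. Then choose $\xi',\xi''\in C(Z_1,Z_0)$ such that $[\xi_1],[\xi'],[\xi'']$ are linearly independent. For $V\in\modd\Lambda$ define $\eta_i\in C(Z_i\otimes V,Z_{i-1}\otimes V)$ by
\[ \eta_1:=\xi_1\otimes1_V+\xi'\otimes x+\xi''\otimes y,\qquad \eta_i:=\xi_i\otimes1_V\quad(2\leq i\leq t). \]
Let $F(V)$ be the representation with $F(V)_a:=\bigoplus_{i=0}^t(Z_i)_a\otimes V$ in which an arrow $\gamma$ acts by the block matrix with entries $Z_i(\gamma)\otimes1_V$ in position $(i,i)$, entries $(\eta_i)_\gamma$ in position $(i-1,i)$, and zeros elsewhere. With $F(g):=1\otimes g$ we obtain a faithful exact functor $F\colon\modd\Lambda\to\modd A$.

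Let $V\neq0$ and $M:=F(V)$. The summands with index at most $i$ form a submodule $M^i$. We get a filtration
\[ 0=M^{-1}\subset M^0\subset\cdots\subset M^t=M,\qquad M^i/M^{i-1}=Z_i\otimes V, \]
so $M$ is regular. For $1\leq i\leq t$, the sequence
\[ \varepsilon_i\colon\quad 0\to Z_{i-1}\otimes V\to M^i/M^{i-2}\to Z_i\otimes V\to0 \]
has class $[\eta_i]\in\Ext(Z_i,Z_{i-1})\otimes\End_k(V)$.

\begin{Lemma}\label{Vanishing}
Let $B\in\cB$, $j\in\ZZ$ and $0\leq i\leq t$, and assume that $\tau^jB\not\cong Z_i$.
\begin{enumerate}
\item If $j\geq h_i$, then $\Hom(\tau^jB,M/M^{i-1})=0$.
\item If $j\leq h_i$, then $\Hom(M^i,\tau^jB)=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(a)$ Suppose that $f\colon\tau^jB\to M/M^{i-1}$ is non-zero, and let $m\geq i$ be minimal with $\im f\subseteq M^m/M^{i-1}$. Then $f$ induces a non-zero morphism $\bar f\colon\tau^jB\to Z_m\otimes V$. As $j\geq h_i\geq h_m$, Lemma \ref{Order} gives $\tau^jB=Z_m$. Hence $m>i$, and $\bar f$ is given by tensoring with some $0\neq z\in V$. Since $m-2\geq i-1$, the morphism $f$ provides a lift of $\bar f$ to $M^m/M^{m-2}$. So the pull-back of $\varepsilon_m$ along $\bar f$ splits. Its class in $\Ext(Z_m,Z_{m-1})\otimes V$ is $[\xi_m]\otimes z$ if $m\geq2$, and $[\xi_1]\otimes z+[\xi']\otimes xz+[\xi'']\otimes yz$ if $m=1$. This class is non-zero, a contradiction.

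$(b)$ Suppose that $f\colon M^i\to\tau^jB$ is non-zero, and let $m\leq i$ be minimal with $f(M^m)\neq0$. Then $f$ induces a non-zero morphism $\bar f\colon Z_m\otimes V\to\tau^jB$. As $h_m\geq h_i\geq j$, we get $Z_m=\tau^jB$. Hence $m<i$ and $\bar f=1\otimes\varphi$ with $0\neq\varphi\in V^\ast$. The morphism $f$ extends $\bar f$ to $M^{m+1}/M^{m-1}$, so the push-out of $\varepsilon_{m+1}$ along $\bar f$ splits. But in the class of this push-out, $[\xi_{m+1}]$ has coefficient $\varphi\neq0$, a contradiction.
\end{proof}

\begin{corollary}\label{Ends}
Let $B\in\cB$ and $j\in\ZZ$.
\begin{enumerate}
\item $\Hom(\tau^jB,M)\neq0$ if and only if $j<n$ or $(j,B)=(n,B_0)$.
\item $\Hom(M,\tau^jB)\neq0$ if and only if $j>0$ or $(j,B)=(0,B_s)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The conditions are sufficient by \ref{Order}, because $\tau^nB_0$ embeds into $M$ and $B_s$ is a quotient of $M$. They are necessary by \ref{Vanishing} with $i=0$ and $i=t$, respectively.
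\end{proof}

\begin{proposition}\label{Embedding}
The functor $F$ preserves indecomposability and sends non-isomorphic modules to non-isomorphic modules. If the chain is open of height $0$, then $F$ is full.
\end{proposition}
\begin{proof}
Let $f\colon M=F(V)\to N=F(V')$ be a morphism, with $V,V'\neq0$. We show by induction that $f(M^i)\subseteq N^i$. Let $0\leq i<t$ and $f(M^{i-1})\subseteq N^{i-1}$. Then $f$ induces a morphism $Z_i\otimes V\to N/N^i$. It is zero by \ref{Vanishing}$(a)$ for the index $i+1$, as required.

Since the $Z_i$ are bricks, $f$ induces morphisms $1\otimes f_i\colon Z_i\otimes V\to Z_i\otimes V'$ with $f_i\in\Hom_k(V,V')$. It also induces a morphism from the sequence $\varepsilon_i$ of $M$ to that of $N$. So the push-out of the first sequence along $1\otimes f_{i-1}$ and the pull-back of the second along $1\otimes f_i$ have the same class in $\Ext(Z_i,Z_{i-1})\otimes\Hom_k(V,V')$. Comparing the coefficients of $[\xi_i]$, $[\xi']$ and $[\xi'']$ gives
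\[ f_0=f_1=\cdots=f_t,\qquad f_0x=xf_0,\qquad f_0y=yf_0. \]
Thus $f\mapsto f_0$ is a linear map $\Hom(M,N)\to\Hom_\Lambda(V,V')$. It respects composition and is left inverse to $F$. In particular, $M\cong N$ implies $V\cong V'$. For $V=V'$ it is a surjective algebra homomorphism. Its kernel is nilpotent, because it maps each $M^i$ into $M^{i-1}$. Hence $\End(M)$ is local if $\End_\Lambda(V)$ is local.

Now let the chain be open of height $0$. The morphism $f-F(f_0)$ maps $M$ into $N^{s-1}$, which is filtered by $B_0,\ldots,B_{s-1}$. These modules differ from $B_s$, so $f=F(f_0)$ by \ref{Ends}$(b)$.
\end{proof}

\subsection{Quasi-length and quasi-rank}

\begin{proposition}\label{Rank}
Let $V\in\modd\Lambda$ be indecomposable and let $\cC_V$ be the component of $M=F(V)$.
\begin{enumerate}
\item $M$ is quasi-simple.
\item If $V'$ is indecomposable and $\cC_{V'}=\cC_V$, then $V'\cong V$.
\item If the chain is closed, then $\rk(\cC_V)=-n$.
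\item If the chain is open, then $\rk(\cC_V)=1-n$, provided that $n\geq1$ or $V$ is a brick.
\end{enumerate}
\end{proposition}
\begin{proof}
$(a)$ Suppose that $M=X[l]$ with $X$ quasi-simple and $l\geq2$. Put $U:=M^p$. This module is filtered by $\tau^nB_0,\ldots,\tau^nB_p$, so $\Hom(U,\tau^{-1}M)\cong\Hom(\tau U,M)=0$ by \ref{Ends}$(a)$. By (F2), $M/X$ embeds into $\tau^{-1}M$. Hence $U\subseteq X$.

The projection $X\to X/U$ is not injective, so it extends along the left almost split morphism $X\to X[2]$. Therefore
\[ 0\to X/U\to X[2]/U\to\tau^{-1}X\to0 \]
splits, and $\tau^{-1}X$ embeds into $M/U$. As $\tau^nB_0$ embeds into $U\subseteq X$, we obtain $\Hom(\tau^{n-1}B_0,M/U)\neq0$. If $n=0$, this is impossible because $U=M$. If $n\geq1$, then $Z_{p+1}=\tau^{n-1}B_p$ with $B_p\neq B_0$, and we have a contradiction to \ref{Vanishing}$(a)$ for $i=p+1$.

$(b)$ By $(a)$ we have $F(V')\cong\tau^mM$ for some $m$. By \ref{Ends}$(b)$, the least $j$ for which there is a non-zero morphism to $\tau^jB_s$ is $0$ for both $M$ and $F(V')$. Hence $m=0$, and \ref{Embedding} applies.

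$(c)$, $(d)$ Put $\rho:=-n$ if the chain is closed and $\rho:=1-n$ if it is open. For each $m\geq\rho$, Lemma \ref{Order} provides a non-zero composite
\[ M\twoheadrightarrow B_s\to\tau^{n+m}B_0\hookrightarrow\tau^mM. \]
It vanishes on $M^0$, so $\rad(M,\tau^mM)\neq0$. It remains to show that $\rad(M,\tau^{\rho-1}M)=0$.

If the chain is closed, then $\tau^{\rho-1}M$ is filtered by modules $\tau^jB$ with $j<0$. If it is open and $n\geq1$, then $\tau^{\rho-1}M$ is filtered by such modules together with $B_0,\ldots,B_p$, and the latter differ from $B_s$. In both cases $\Hom(M,\tau^{\rho-1}M)=0$ by \ref{Ends}$(b)$. Finally, if the chain is open, $n=0$ and $V$ is a brick, then $\rho=1$ and $M$ is a brick by \ref{Embedding}.
\end{proof}

\section{Linked families for the Kronecker algebra}

In this section $A=\cK_r$. To compute widths, we enlarge the set $\cX$ to a linked family.

\subsection{General modules}

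A non-zero module $M$ is \emph{stable} if $\mu(U)<\mu(M)$ for all submodules $0\neq U\subsetneq M$. Equivalently, all proper non-zero quotients of $M$ have larger slope. A non-zero morphism $f\colon M\to N$ between stable modules satisfies
\begin{equation}\label{Slope}
\mu(M)\leq\mu(\im f)\leq\mu(N),
\end{equation}
and it is an isomorphism if $\mu(M)=\mu(N)$. In particular, stable modules are bricks. The modules $X_\alpha$ are stable. So are the modules $\tau X_\alpha$: they are indecomposable of dimension vector $(r-1,1)$, so their proper non-zero submodules have dimension vectors $(a,1)$ with $a<r-1$.

\begin{Definition}
A module $M$ with $q(M)<0$ is \emph{general} if $\langle\dimu U,\dimu M/U\rangle\geq0$ for all submodules $U\subseteq M$. For $d\in\NN^2$ with $q(d)<0$, let $\cG(d)$ be a set of representatives for the isomorphism classes of general modules of dimension vector $d$. Let $R(d):=\Hom_k(k^{d_1},k^{d_2})^r$ be the affine space of representations of dimension vector $d$.
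\end{Definition}

Parts $(a)$ and $(c)$ of the next lemma are standard consequences of the methods of \cite{Sc}.

\begin{Lemma}\label{General}
Let $d\in\NN^2$ with $q(d)<0$.
\begin{enumerate}
\item The general modules form a non-empty open subset of $R(d)$.
\item Every non-empty open subset of $R(d)$ contains $|k|$ pairwise non-isomorphic modules.
\item Every general module is stable, and hence a quasi-simple brick.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(a)$ For $0\leq e\leq d$, consider the pairs $(M,U)$ with $M\in R(d)$ and $U\subseteq M$ a submodule of dimension vector $e$. They form a vector bundle over a product of two Grassmannians, with total space of dimension $\dim R(d)+\langle e,d-e\rangle$. Its image in $R(d)$ is closed, since Grassmannians are projective, and it is a proper subset if $\langle e,d-e\rangle<0$. The general modules form the complement of these finitely many proper closed subsets.

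$(b)$ An isomorphism class in $R(d)$ is an orbit of a group of dimension $d_1^2+d_2^2<rd_1d_2=\dim R(d)$. So it lies in a hypersurface, and so does the complement of the given open set. It suffices to show that $k^N$ is not a union of fewer than $|k|$ hypersurfaces. Each hypersurface contains only finitely many of the hyperplanes $z_N=c$ with $c\in k$. Hence one of these hyperplanes lies in none of the given hypersurfaces, and the claim follows by induction on $N$.

$(c)$ Let $e=(ad_1,bd_2)$ be the dimension vector of a proper non-zero submodule of a module in $\cG(d)$, and suppose that $\mu(e)\geq\mu(d)$. Then $0\leq b\leq a\leq1$ with $a>0$ and $b<1$. We obtain the contradiction
\[ \langle e,d-e\rangle=a(1-a)d_1^2+b(1-b)d_2^2-ra(1-b)d_1d_2\leq a(1-b)\,q(d)<0.\qedhere \]
\end{proof}

\subsection{Computing the width}

Put $v':=6v+(0,1)=(6,6r-5)$. The numbers
\begin{equation}\label{Negative}
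q(v)=2-r,\qquad\langle v,v'\rangle=11-6r,\qquad\langle v',v\rangle=11-5r,\qquad q(v')=61-30r
\end{equation}
are all negative. The vector $v'$ is only needed for the application to dimension vectors.

\begin{Lemma}\label{Family}
The set $\cB_r:=\cX\cup\cG(2v)\cup\cG(3v)\cup\cG(v')$ is a linked family, and each of its four parts is infinite.
\end{Lemma}
\begin{proof}
By \ref{General}, the four parts are infinite and consist of stable quasi-simple modules. By \eqref{Negative}, all $\Ext$-groups between members are non-zero. Distinct members of equal slope are orthogonal.

It remains to consider $L\in\cG(v')$ and a member $B$ of slope $\mu(v)$. As $\mu(v')<\mu(v)$, we have $\Hom(B,L)=0$. Suppose that there is a non-zero morphism $L\to B$, and let $(a,b)$ be the dimension vector of its image. By \eqref{Slope} we have $1\leq a\leq3$ and $(r-1)a\leq b\leq(r-1)a+\frac a6$. Hence $(a,b)=av$. But
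\[ \langle v'-av,av\rangle=a\bigl(11-5r+a(r-2)\bigr)\leq a(5-2r)<0, \]
which is impossible since $L$ is general.
\end{proof}

\begin{proposition}\label{Width}
Let $F$ be the functor of a chain $B_0,\ldots,B_s$ of height $n$ in $\cB_r$. For $B\in\cB_r$ put $\chi(B):=1$ if $B\in\cX$, and $\chi(B):=0$ otherwise. Then every indecomposable $\Lambda$-module $V$ satisfies
\[ \cW(\cC_V)=n+\chi(B_0)+\chi(B_s). \]
\end{proposition}
\begin{proof}
The module $M=F(V)$ is quasi-simple by \ref{Rank}$(a)$. By \eqref{Test} and \ref{Ends},
\begin{align*}
\tau^{-j}M\notin\EKP&\iff\Hom(\tau^jX_\alpha,M)\neq0\text{ for some }\alpha\iff j\leq n-1+\chi(B_0),\\
\tau^{-j}M\notin\EIP&\iff\Hom(M,\tau^{j+1}X_\alpha)\neq0\text{ for some }\alpha\iff j\geq-\chi(B_s).
\end{align*}
The width is the number of integers $j$ that satisfy both conditions.
\end{proof}

\section{The main theorem}

\begin{TheoremS}\label{Main}
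Let $r\geq3$ and $(w,\rho)\in\NN_0\times\ZZ$. The algebra $\cK_r$ has a regular component of type $(w,\rho)$ if and only if $(w,\rho)$ is admissible. In this case the set of these components has cardinality $|k|$. It is wild if $\rho\leq0$ and brick-wild if $\rho=1$.
\end{TheoremS}
\begin{proof}
Admissibility is necessary by \ref{Necessary}. Let $(w,\rho)$ be admissible, so that $w+\rho\in\{0,1,2,3\}$. Choose $B_1\in\cG(3v)$, and choose $n$, $B_0$ and $B_2$ as follows.
\[
\begin{array}{c|c|l|l}
w+\rho&n&\text{end terms}&\text{chain}\\\hline
0&w&B_0=B_2\in\cG(2v)&\text{closed}\\
1&1-\rho&B_0\neq B_2\text{ in }\cG(2v)&\text{open}\\
2&1-\rho&B_0\in\cX,\ B_2\in\cG(2v)&\text{open}\\
3&1-\rho&B_0\neq B_2\text{ in }\cX&\text{open}
\end{array}
\]
In each case $n\geq0$ and $\dim_k\Ext(B_1,B_0)\geq-3q(v)\geq3$. Put $p:=1$ if $n\geq1$, and $p:=2$ if $n=0$. This defines a chain of height $n$ in $\cB_r$. Let $F$ be its functor.

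We have $\rho=1$ exactly if the chain is open of height $0$, and then $F$ is fully faithful by \ref{Embedding}. Let $V$ be an indecomposable $\Lambda$-module, assumed to be a brick if $\rho=1$. By \ref{Rank} and \ref{Width}, $F(V)$ is quasi-simple in a component of type $(w,\rho)$, and this component determines $V$ up to isomorphism. So the set of components of type $(w,\rho)$ is wild or brick-wild, as claimed. In particular it has cardinality $|k|$.
\end{proof}

\section{Applications}

\subsection{Regular components for every quasi-rank}

We return to an arbitrary connected wild path algebra $A$. Every connected wild hereditary algebra is Morita equivalent to such an algebra.

\begin{Lemma}\label{Existence}
There is an infinite linked family $\cB$ in $\modd A$ with $\dim_k\Ext(B,B')\geq3$ for all $B,B'\in\cB$.
\end{Lemma}
\begin{proof}
The indecomposable $\cK_5$-modules of dimension vector $(1,1)$ form an infinite set of pairwise orthogonal bricks. The Euler form of $\cK_5$ takes the value $-3$ on any two of them, so all $\Ext$-groups between them have dimension at least $3$. Apply a fully faithful exact functor $\modd\cK_5\to\modd A$, which exists by (F5). It is injective on $\Ext$-groups. The images are therefore pairwise orthogonal bricks with $\Ext$-groups of dimension at least $3$, and they are regular by (F1). By exactness they all have the same dimension. By \ref{Bricks}$(c)$, all but finitely many are quasi-simple.
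\end{proof}

\begin{Theorem}
Let $\rho\leq1$. The set of regular components of $A$ of quasi-rank $\rho$ has cardinality $|k|$. It is wild if $\rho\leq0$ and brick-wild if $\rho=1$.
\end{Theorem}
\begin{proof}
Any three distinct members $B_0,B_1,B_2$ of the family in \ref{Existence} form an open chain of height $1-\rho$. Now apply \ref{Embedding} and \ref{Rank}.
\end{proof}

\subsection{Counting components with a fixed dimension vector}

Let $A=\cK_r$ again. By \emph{almost all} we mean all but finitely many. Put $u:=(1,1)$. A reduced vector has the form $d=au+bv$ with rational $a,b\geq0$ and $a+b=d_1$. Hence a linear form that is negative on $u$ and $v$ tends to $-\infty$ as $d$ runs through the reduced vectors.

We begin with the obstructions for the three types with $\delta(w,\rho)>0$.

\begin{Lemma}\label{Obstruction}
Let $M$ be quasi-simple in a component of type $(w,\rho)$, with reduced dimension vector $d\neq v$. Then $\Delta(d)\geq\delta(w,\rho)$.
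\end{Lemma}
\begin{proof}
Let $w=0$. By \ref{Westwick} we have $M\notin\EIP$. Hence $M\in\EKP$ and $\Delta(d)\geq r-1$. If moreover $\rho=0$, then $M$ is not a brick, so it has an endomorphism $f\neq0$ with $f^2=0$. The submodules $\im f\subseteq\ker f$ belong to $\EKP$. By (F1), $\im f$ is not projective, so both are non-zero in the vertex $1$. Now \ref{Westwick} gives $\Delta(d)=\Delta(\ker f)+\Delta(\im f)\geq2r-2$.

Let $(w,\rho)=(2,1)$, and let $N,\tau N$ be the two quasi-simple modules of the component outside $\EKP\cup\EIP$. They are bricks. Since $\tau N\notin\EIP$, there is a non-zero morphism $N\to X_\beta$ for some $\beta$. It is surjective, because the proper submodules of $X_\beta$ are projective. If $N\not\cong X_\beta$, then $\Hom(X_\beta,N)=0$ as $N$ is a brick, and \eqref{Test} gives
\[ \Delta(N)=\dim_k\Ext(X_\beta,N)\geq\dim_k\Ext(X_\beta,X_\beta)=r-1. \]
Whether or not $N\cong X_\beta$, we have $\mu(N)<1$. The same argument in the dual component gives $\mu(\tau N)>1$. Since $d$ is reduced, also $\mu(M)\leq1<\mu(\tau M)$. Slopes increase strictly along the $\tau$-orbit, so $M\cong N$. As $d\neq v$, we conclude that $\Delta(d)\geq r-1$.
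\end{proof}

The next two lemmas supply the modules needed for the types $(0,0)$, $(0,1)$, $(1,1)$ and $(2,1)$.

\begin{Lemma}\label{Large}
Let $S$ be a general module with $\frac1{r-1}<\mu(S)<1$, and let $e\in\ZZ^2$. For almost all reduced $d$ we have $d-e\in\NN^2$ and $q(d-e)<0$, and every general module $L$ of dimension vector $d-e$ has the following properties.
\begin{enumerate}
\item $\{S,L\}$ is a linked family and $\dim_k\Ext(L,S)\geq3$.
\item Every module $M$ filtered by $S$ and $L$ satisfies $\Hom(M,X_\alpha)=0=\Hom(\tau X_\alpha,M)$ for all $\alpha$. Hence $\tau M\in\EIP$ and $\tau^{-1}M\in\EKP$.
\end{enumerate}
\end{Lemma}
\begin{proof}
A reduced vector satisfies $q(d)=d_1d_2(\mu(d)+\mu(d)^{-1}-r)\leq-\frac12d_1^2$, which implies the first assertion. For $0\neq g\in\NN_0^2$ we have
\begin{align*}
\langle g,u\rangle&=g_2-(r-1)g_1,&\langle g,v\rangle&=(r-1)\langle g,u\rangle-(r-2)g_1,\\
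\langle u,g\rangle&=g_1-(r-1)g_2,&\langle v,g\rangle&=g_1-g_2.
\end{align*}
So $\langle g,d\rangle\to-\infty$ if $\mu(g)>\frac1{r-1}$, and $\langle d,g\rangle\to-\infty$ if $\mu(g)<1$. Taking $g=\dimu S$, we see that $\Ext(S,L)$ and $\Ext(L,S)$ have dimension at least $3$ for almost all $d$.

Put $c:=\max\{r,\dim_kS\}$ and consider the finitely many $g$ with $g_1+g_2\leq c$. For almost all $d$ we have $\langle g,d-e-g\rangle<0$ whenever $\mu(g)>\frac1{r-1}$, and $\langle d-e-g,g\rangle<0$ whenever $\mu(g)<1$. As $L$ is general, it then has no submodule of dimension at most $c$ and slope $>\frac1{r-1}$, and no quotient of dimension at most $c$ and slope $<1$. By stability, the image of a non-zero morphism $S\to L$ or $\tau X_\alpha\to L$ would be such a submodule. The image of a non-zero morphism $L\to S$ or $L\to X_\alpha$ would be such a quotient. Hence there are no such morphisms. Finally, $\Hom(S,X_\alpha)=0=\Hom(\tau X_\alpha,S)$ by \eqref{Slope}. Together with \ref{General}$(c)$ and \eqref{Test}, this proves $(a)$ and $(b)$.
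\end{proof}

\begin{Lemma}\label{Dense}
Let $S\in\EKP$, possibly zero, and let $d\in\NN^2$ with $\Delta(d+\dimu S)\geq r-1$. Each point $(L,\xi)$ of $Y:=R(d)\times\Hom_k(k^{d_1},S_2)^r$ defines an exact sequence $0\to S\to N\to L\to0$. The points with $N\in\EKP$ form a non-empty open subset of $Y$.
\end{Lemma}
\begin{proof}
The spaces $N_i=S_i\oplus k^{d_i}$ do not depend on the point. Let $T\subseteq Y\times\PP^{r-1}\times\PP(N_1)$ be the closed subset defined by $N^\alpha z=0$. Its fibre over $([\alpha],[z])$ is empty if $z\in S_1$. Otherwise $(L,\xi)\mapsto N^\alpha z$ is a surjective affine map $Y\to N_2$, so the fibre has codimension $\dim_kN_2$ in $Y$. Therefore $\dim T\leq\dim Y+r-2-\Delta(N)<\dim Y$. The image of $T$ in $Y$ is thus a proper closed subset, and its complement is the set in question.
\end{proof}

\begin{Theorem}
Let $(w,\rho)$ be admissible. For almost all reduced $d$, the number of components of type $(w,\rho)$ containing a quasi-simple module of dimension vector $d$ is $|k|$ if $\Delta(d)\geq\delta(w,\rho)$, and $0$ otherwise.
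\end{Theorem}
\begin{proof}
By \ref{Obstruction} we may assume that $\Delta(d)\geq\delta(w,\rho)$. By \ref{Kronecker} it suffices to find, for almost all such $d$, a set of $|k|$ non-isomorphic quasi-simple modules of dimension vector $d$ in components of type $(w,\rho)$. The following five cases cover all admissible pairs.

\smallskip\noindent\emph{Case 1: $w\geq1$ and $\rho\leq0$.}
The chain in the proof of \ref{Main} then has height $n\geq1$. Choose $B\in\cG(3v)\setminus\{B_1\}$ and consider chains of height $n$ of the form
\[ B_0,\ B_1,\ (\text{members of }\cG(2v)),\ B,\ (\text{members of }\cG(2v)\cup\cG(3v)\cup\cG(v')),\ B_2, \]
where $p$ is the position of $B$. By \ref{Family} we can insert any number of members of each kind without creating repetitions. By \ref{Rank} and \ref{Width}, each such chain yields $|k|$ non-isomorphic quasi-simple modules $F(V)$ with $\dim_kV=1$, all in components of type $(w,\rho)$.

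The dimension vectors obtained in this way form a set $d^0+\Sigma$. Here $d^0$ belongs to the chain without insertions, and $\Sigma$ is the monoid generated by $v'':=\Phi^n(2v)$, $2v$, $3v$ and $v'$. As $n\geq1$, we have
\[ \mu(v')<\mu(v)<\mu(u)<r-1\leq\mu(v''). \]
So $u$ and $v$ have positive coordinates with respect to the basis $v',v''$ of $\mathbb{Q}^2$. Consequently, both coordinates of $d$ tend to infinity as $d$ runs through the reduced vectors. The group generated by $\Sigma$ contains $v$ and $(0,1)$, so it is $\ZZ^2$. Hence $\Sigma$ maps onto the finite group $\ZZ^2/(\ZZ v'+\ZZ v'')$. Fix a finite set $E\subseteq\Sigma$ of representatives. For each $d$ there is $e\in E$ with $d-d^0-e\in\ZZ v'+\ZZ v''$. For almost all reduced $d$ both coefficients are positive, and then $d\in d^0+\Sigma$.

\smallskip\noindent\emph{Case 2: $(w,\rho)=(1,1)$.}
Let $S$ be general of dimension vector $e:=(2,3)$. By \ref{Westwick} we have $S\notin\EKP$. Take $L$ as in \ref{Large}, and let $F$ be the functor of the open chain $S,L$ of height $0$. The modules $M=F(V)$ with $\dim_kV=1$ give $|k|$ non-isomorphic regular bricks of dimension vector $d$. They satisfy $\tau M\in\EIP$ and $\tau^{-1}M\in\EKP$. Moreover $M\notin\EKP$ since $S\subseteq M$, and $M\notin\EIP$ by \ref{Westwick}. So their components have type $(1,1)$.

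\smallskip\noindent\emph{Case 3: $(w,\rho)=(2,1)$.}
Fix $0\neq\beta\in k^r$ and put $e:=(2,3)+v$. Then $\Delta(d-e)=\Delta(d)-(r-1)\geq0$. By \ref{General}$(a)$ we can choose a general module $S$ of dimension vector $(2,3)$, and then $L$ as in \ref{Large}, such that $S^\beta$ and $L^\beta$ are injective. As in Case 2, the chain $S,L$ yields $|k|$ non-isomorphic regular bricks $N\notin\EKP$, now of dimension vector $d-v$. Each $N$ is orthogonal to $X_\beta$ by \eqref{Test} and \ref{Large}$(b)$, and $\dim_k\Ext(X_\beta,N)=\Delta(N)\geq1$. Choose a non-split sequence
\[ 0\to N\to M\to X_\beta\to0. \]
As a non-split extension of orthogonal bricks, $M$ is a brick. It determines $N$, which is the kernel of every non-zero morphism $M\to X_\beta$. We have $M\notin\EKP$ and $\tau M\notin\EIP$, so the component of $M$ has width at least $2$. Its quasi-rank is $1$, so the width equals $2$ by \ref{Necessary}.

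\smallskip\noindent\emph{Case 4: $(w,\rho)=(0,1)$.}
By \ref{General} and \ref{Dense} with $S=0$, there are $|k|$ non-isomorphic general modules $M\in\EKP$ of dimension vector $d$. They are stable with $\mu(M)\geq\mu(v)$, and $d\neq v$. Hence $\Hom(M,X_\alpha)=0$ for all $\alpha$, that is, $\tau M\in\EIP$. So their components have type $(0,1)$.

\smallskip\noindent\emph{Case 5: $(w,\rho)=(0,0)$.}
By \ref{General} and \ref{Dense} there is a general module $S\in\EKP$ of dimension vector $(3,r+2)$. Its slope lies strictly between $\frac1{r-1}$ and $1$, so \ref{Large} applies with $e:=2\dimu S$. We have $\Delta(d-\dimu S)\geq r-1$. By \ref{General}$(a)$ and \ref{Dense}, there is a general $L\in R(d-e)$ such that the elements $\xi\in C(L,S)$ whose middle term lies in $\EKP$ form a non-empty open set. Since $\Ext(L,S)\neq0$, this set contains some $\xi_1$ with $[\xi_1]\neq0$.

Use this $\xi_1$ in \ref{Construction} to define the functor $F$ of the closed chain $S,L,S$ of height $0$. The one-dimensional $\Lambda$-modules $V$ correspond to the points of $k^2$. Those for which the submodule $M^1$ of $M=F(V)$ lies in $\EKP$ form an open subset containing the origin, so there are $|k|$ of them. For these $V$ we have $M\in\EKP$, because $M/M^1\cong S$. Moreover $\tau M\in\EIP$ by \ref{Large}$(b)$. By \ref{Rank}, these modules $M$ are pairwise non-isomorphic and quasi-simple of dimension vector $d$, and their components have type $(0,0)$.
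\end{proof}

\end{document}
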